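\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCA}{\operatorname{RCA}_0}
\newcommand{\ACA}{\operatorname{ACA}_0}
\newcommand{\ART}{\operatorname{ART}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\TS}{\operatorname{TS}}
\newcommand{\RRT}{\operatorname{RRT}}

\begin{document}

\title{One induction for four logically weak Ramseyan theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang proved that the Achromatic Ramsey Theorem (with enough colors allowed), the Free Set Theorem, the Thin Set Theorem and the Rainbow Ramsey Theorem have the strong cone avoidance property. We give a short, self-contained proof. A single induction shows that every finite coloring has a cone avoiding infinite set which uses few colors, each of them \emph{flexible}. The induction step counts the rows and columns of a matrix, and gives the optimal Catalan bound of Cholak and Patey. The result on free sets follows from flexibility in a few lines, with no further construction.
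\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A recurring problem in the reverse mathematics of Ramsey theory is how much information a coloring can force into its solutions. Write $[X]^r$ for the collection of subsets of $X$ of size $r$, and call a function on $[X]^r$ with finite range a \emph{finite coloring}. By Ramsey's Theorem, a finite coloring of $[\omega]^r$ is constant on $[H]^r$ for some infinite $H$. Jockusch \cite{J} found a computable coloring of triples for which every such $H$ computes the halting problem. Seetapun \cite{SS} showed that no computable coloring of pairs does this, and Dzhafarov and Jockusch \cite{DJ} that no coloring of singletons does, however complex it is.

Wang \cite{W} discovered that the last phenomenon persists in all exponents for four weakenings of Ramsey's Theorem. Each asserts the existence of an infinite set $H$.
\begin{itemize}
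\item The \emph{Achromatic Ramsey Theorem} $\ART^r_{<\infty,d}$: given a finite coloring $f$ of $[\omega]^r$, we can have $|f([H]^r)|\le d$.
\item The \emph{Free Set Theorem} $\FS$: given $f:[\omega]^r\to\omega$, we can have $H$ \emph{free}, that is, $f(\sigma)\notin H-\sigma$ for all $\sigma\in[H]^r$.
\item The \emph{Thin Set Theorem} $\TS$: given $f:[\omega]^r\to\omega$, we can have $f([H]^r)\ne\omega$.
\item The \emph{Rainbow Ramsey Theorem} $\RRT$: given $b<\omega$ and $f:[\omega]^r\to\omega$ taking each value at most $b$ times, we can have $f$ injective on $[H]^r$.
\end{itemize}
The second and third principles are due to Friedman. See \cite{CGHJ,CM} for earlier work on the last three.

\begin{definition}
A principle has the \emph{strong cone avoidance property} if, whenever $A\not\le_T B$, every instance, of any complexity, has a solution $H$ with $A\not\le_T B\oplus H$.
\end{definition}

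\begin{theorem}[Wang \cite{W}]\label{thm:main}
For every $r>0$ there is $d$ for which $\ART^r_{<\infty,d}$ has the strong cone avoidance property. So do $\FS$, $\TS$ and $\RRT$. None of these principles implies $\ACA$ over $\RCA$.
\end{theorem}

Wang's proof consists of two inductions on the exponent. The first treats $\ART$ and bounds $d$ by a Schr\"oder number. The second, which is longer and relies on the first, treats $\FS$ by means of trapped functions, measure estimates on fast growing trees and Martin-L\"of randomness. Patey \cite{P16} adapted the method of trapped functions to other preservation properties. With a more elaborate forcing, Cholak and Patey \cite{CP} lowered $d$ to the Catalan number $d_r$, where
\begin{equation}\label{eq:catalan}
d_0=1,\qquad d_r=\sum_{k=1}^{r}d_{k-1}d_{r-k},
\end{equation}
and they proved this value optimal. Building on their upper and lower bounds, Patey \cite{P22} characterized the Ramsey-like statements with the strong cone avoidance property, and recovered the result on $\FS$ by expressing it in terms of finite colorings. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey \cite[\S6]{CGLP} gave a separate forcing argument for set-valued variants of $\FS$.

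We prove Theorem \ref{thm:main}, with $d=d_r$, by one induction. Two changes make this possible. First, we ask that each color used by $H$ be \emph{flexible}: for every position, two tuples of that color differ in that position only. This demand passes easily through the induction, and it replaces the whole construction for $\FS$. Second, we build $H$ from finite blocks, and fix a finite set $E$ containing the next block \emph{before} we look at the coloring. The colors of tuples which start in $E$ then form matrices, and the numbers of distinct rows and columns supply the two factors in \eqref{eq:catalan}.

The frame of the argument is that of \cite[\S3]{W}: the alternation between cone avoiding and arbitrary colorings, the use of blocks, and the final pigeonhole argument. Behind it are Seetapun's idea of quantifying over a compact class of colorings \cite{SS} and the use of cohesive sets by Cholak, Jockusch and Slaman \cite{CJS}. Choosing a block to solve an auxiliary instance derived from the given one has a counterpart for free sets in \cite[\S6]{CGLP}. To our knowledge, the induction on flexible colors and the matrix count are new. Every ingredient is proved below.

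The paper is arranged as follows.
\begin{itemize}
\item \S\ref{s:prelim} fixes notation and proves two standard facts on cone avoidance.
\item \S\ref{s:art} contains the induction, and the results on $\ART$ and $\TS$.
\item \S\ref{s:fs} deduces the results on $\FS$ and $\RRT$.
\item \S\ref{s:rem} closes with some remarks and a question.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Sequences}

A finite set $\sigma\subset\omega$ is also regarded as the increasing sequence $\sigma(0),\sigma(1),\dots$ of its elements. When $\tau$ lies above $\rho$, we write $\rho\tau$ for $\rho\cup\tau$, and $\rho y$ if $\tau=\{y\}$. The exponent $0$ is allowed, with $[X]^0=\{\emptyset\}$. A number $n$ is identified with $\{0,\dots,n-1\}$.

\subsection{Computation}

Fix a set $A$. We call $X$ \emph{cone avoiding over $B$} if $X$ is \emph{infinite} and $A\not\le_T B\oplus X$. When no base is named, it is $B$.

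For a string $t$, the notation $\Phi^B_e(t;x){\downarrow}$ means that the $e$-th machine, with oracles $B$ and $t$, halts on input $x$ within $|t|$ steps and without reading beyond the end of $t$. For binary strings $s,t$ and a set $Z$, we call $t$ a \emph{$Z$-extension} of $s$ if $t$ extends $s$ and every $y\ge|s|$ with $t(y)=1$ belongs to $Z$. We say that $Z$ \emph{splits} $(e,s)$ if
$$\Phi^B_e(t_0;x){\downarrow}\ne\Phi^B_e(t_1;x){\downarrow}$$
for some $x$ and some $Z$-extensions $t_0,t_1$ of $s$.

List all pairs $(e,s)$, and let $S_n(Z)$ consist of those among the first $n$ which $Z$ splits. This finite set increases with $Z$. An \emph{$n$-sample} of $Z$ is a non-empty finite $F\subseteq Z$ with $S_n(F)=S_n(Z)$. A splitting uses only finitely many elements, so every infinite $Z$ has an $n$-sample. For fixed $n$, the set of $n$-samples of $Z$ is c.e.\ in $B\oplus Z$, with $S_n(Z)$ as a finite parameter.

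\subsection{Two standard facts}

\begin{theorem}[Jockusch and Soare \cite{JS}]\label{thm:JS}
If $A\not\le_T D$ and $m<\omega$, then every non-empty subset of $m^\omega$ which is $\Pi^0_1$ in $D$ has a member $g$ with $A\not\le_T D\oplus g$.
\end{theorem}

\begin{proof}
Given an infinite $D$-computable tree $T\subseteq m^{<\omega}$ and an index $e$, let $T_x$ be the $D$-computable subtree of those $t\in T$ for which $\Phi^D_e(t;x){\downarrow}=A(x)$ fails. Some $T_x$ is infinite. Otherwise $D$ would compute $A(x)$ by searching for a level of $T$ whose strings all give the same output on $x$. No path $g$ of this $T_x$ has $\Phi_e^D(g)=A$. Start with a tree for the given class, shrink it in this way for $e=0,1,\dots$, and take a path common to all the trees.
\end{proof}

The second fact is the usual splitting argument for Mathias forcing (compare \cite[Lemma 2.6]{W}), arranged so that it can be applied after all blocks have been chosen.

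\begin{lemma}\label{lem:fusion}
Let $Z_0\supseteq Z_1\supseteq\cdots$ be cone avoiding sets with $\min Z_n\ge n$, and let $F_n$ be an $n$-sample of $Z_n$. For every infinite $I\subseteq\omega$, the set $G=\bigcup_{n\in I}F_n$ has a cone avoiding subset $H$. Moreover, each $H-Z_n$ is finite.
\end{lemma}

\begin{proof}
The set $G$ is infinite, and each $G-Z_n$ is finite. The characteristic function of $H$ will be the union of strings $s_e$, where $s_0$ is empty and $s_{e+1}$ is a $G$-extension of $s_e$. Given $s_e$, take a $G$-extension $s$ of it containing a new $1$. Choose $n\in I$ so large that $(e,s)$ is among the first $n$ pairs.

If $Z_n$ splits $(e,s)$, then so does $F_n\subseteq G$. One of the two computations disagrees with $A$, and we let $s_{e+1}$ be its string. Then $\Phi^B_e(H)\neq A$.

Otherwise, obtain $s_{e+1}$ by appending zeros to $s$ until its length exceeds all elements of $G-Z_n$. Every longer initial segment of $H$ is then a $Z_n$-extension of $s$. If $\Phi^B_e(H)=A$, we could compute $A(x)$ from $B\oplus Z_n$ by searching for any $Z_n$-extension $t$ of $s$ with $\Phi^B_e(t;x){\downarrow}$. So again $\Phi^B_e(H)\neq A$.
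\end{proof}

The last assertion of Theorem \ref{thm:main} follows from the others in the usual way. Take $A=\emptyset'$ and $B_0=\emptyset$. Let $B_{n+1}=B_n\oplus H_n\not\ge_T A$, where $H_n$ solves a $B_n$-computable instance of one of the principles, and arrange that every instance computable in some $B_n$ is eventually treated. The sets computable in some $B_n$ form an $\omega$-model of $\RCA$ and of the principles. It omits $\emptyset'$, so it does not satisfy $\ACA$.

\section{The Achromatic Ramsey Theorem}\label{s:art}

\begin{definition}
Let $f$ be a coloring of $[D]^r$, where $D\subseteq\omega$ may be finite. For $p<r$, two elements of $[D]^r$ are \emph{$p$-neighbors} if, as increasing sequences, they differ at position $p$ and nowhere else. A color $i$ is \emph{flexible} for $f$ if for every $p<r$ there are $p$-neighbors in $[D]^r$ which both have color $i$. A set $H\subseteq D$ is \emph{$d$-good} for $f$ if $f([H]^r)$ consists of at most $d$ colors, all flexible for $f$.
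\end{definition}

The neighbors are not required to lie in $H$. Hence subsets of $d$-good sets are $d$-good. Also, a set which is $d$-good for a restriction of $f$ is $d$-good for $f$. So the next theorem can be applied to finitely many colorings in succession.

\begin{theorem}\label{thm:good}
Let $r\ge0$, let $X$ be cone avoiding over $B$, and let $f$ be any finite coloring of $[X]^r$. Then some $H\subseteq X$ is cone avoiding over $B$ and $d_r$-good for $f$.
\end{theorem}

\begin{corollary}
$\ART^r_{<\infty,d_r}$ and $\TS$ have the strong cone avoidance property.
\end{corollary}

\begin{proof}
For $\ART$, take $X=\omega$. For $\TS$ we argue as in \cite{W}. Given $f:[\omega]^r\to\omega$, apply the theorem to $\sigma\mapsto\min\{f(\sigma),d_r\}$. This coloring omits some $i\le d_r$ on $[H]^r$, and then $f$ omits $i$ too.
\end{proof}

We prove Theorem \ref{thm:good} by induction on $r$, for all $B$ at once. For $r=0$, take $H=X$. Now let $r>0$, assume the theorem for smaller exponents, and fix $B$, $X$ and $f:[X]^r\to c$. Put $m=\max_{k<r}c^{d_k}$. In the rest of this section, $k$ ranges over $1,\dots,r$.

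A \emph{system} on a set $D$ is a tuple $g=(g_1,\dots,g_r)$ of colorings $g_k:[D]^k\to m$. A subset of $D$ \emph{solves} $g$ if it is $d_{k-1}$-good for $g_k$ for every $k$. The proof has three steps.
\begin{enumerate}
\item Without reference to $f$, we find a finite set $E$ on which every system is solved by a sample.
\item From $f$ we define a system on $E$, and take a sample $F$ solving it as a block.
\item We repeat this, and extract $H$ from the blocks by Lemma \ref{lem:fusion}.
\end{enumerate}

\subsection{The construction of $E$}

A system which itself avoids the cone can be solved by passing to limits. This is the argument of \cite[Lemma 3.5]{W}, with flexibility added.

\begin{lemma}\label{lem:limit}
If $g$ is a system on an infinite set $Z$ and $A\not\le_T B\oplus Z\oplus g$, then some cone avoiding $V\subseteq Z$ solves $g$.
\end{lemma}

\begin{proof}
Let $B^*=B\oplus Z\oplus g$. Choose infinite $B^*$-computable sets $Z\supseteq Z_0\supseteq Z_1\supseteq\cdots$ with $\min Z_n\ge n$ such that, for each $k$ and $\rho\in[Z\cap n]^{k-1}$, the color $g_k(\rho y)$ is the same for all $y\in Z_n$. Each step only requires keeping an infinite piece of a finite $B^*$-computable partition. Lemma \ref{lem:fusion}, applied over $B^*$ with any samples, gives a set $C\subseteq Z$, cone avoiding over $B^*$, such that
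$$\bar g_k(\rho)=\lim_{y\in C}g_k(\rho y)$$
exists for all $k$ and $\rho\in[C]^{k-1}$. By $r$ applications of the induction hypothesis, some $W\subseteq C$ is cone avoiding over $B^*$ and $d_{k-1}$-good for $\bar g_k$ for every $k$. Let $\theta_k=\bar g_k([W]^{k-1})$.

Each $i\in\theta_k$ is flexible for $g_k$. For $p<k-1$, append one large $y\in C$ to two $p$-neighbors of $\bar g_k$-color $i$. For $p=k-1$, take $\rho$ of $\bar g_k$-color $i$ and use $\rho y$ and $\rho y'$ for two large $y,y'\in C$.

Define $V=\{y_0<y_1<\cdots\}$ by letting $y_j$ be the least $y\in W$ above the earlier terms such that $g_k(\rho y)\in\theta_k$ for all $k$ and all $\rho\in[\{y_0,\dots,y_{j-1}\}]^{k-1}$. All sufficiently large $y\in W$ qualify, so $V$ is infinite. Since $V\le_T B^*\oplus W$ and $g_k([V]^k)\subseteq\theta_k$, the set $V$ is as required.
\end{proof}

Compactness now removes the restriction on the complexity of $g$. This is a finite form of Seetapun's argument (compare \cite[Lemma 3.7]{W}).

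\begin{lemma}\label{lem:E}
For every cone avoiding $Y$ and every $n$, there are a cone avoiding $Z\subseteq Y$ and a finite $E\subseteq Z$ such that every system on $E$ is solved by an $n$-sample of $Z$.
\end{lemma}

\begin{proof}
Choose a cone avoiding $Z\subseteq Y$ with $|S_n(Z)|$ least. If $V\subseteq Z$ is cone avoiding, then $S_n(V)=S_n(Z)$, so the $n$-samples of $V$ are $n$-samples of $Z$.

Identify the space of systems on $Z$ with $m^\omega$, computably in $Z$. Let $\mathcal U$ be the set of systems solved by some $n$-sample of $Z$. If a finite set $F$ solves $g$, this is witnessed by finitely many values of $g$: those on subsets of $F$, and those on the neighbors showing flexibility. Thus $\mathcal U$ is $\Sigma^0_1$ in $B\oplus Z$.

Suppose that $\mathcal U$ is not the whole space. By Theorem \ref{thm:JS}, some $g\notin\mathcal U$ has $A\not\le_T B\oplus Z\oplus g$. By Lemma \ref{lem:limit}, a cone avoiding $V\subseteq Z$ solves $g$. Any $n$-sample of $V$ then shows that $g\in\mathcal U$, a contradiction.

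So the space is covered by the open sets
$$\mathcal U_E=\{g:\text{the restriction of $g$ to $E$ is solved by an $n$-sample of $Z$}\},$$
for finite $E\subseteq Z$. These sets increase with $E$, so by compactness one of them is the whole space. This $E$ works, because every system on $E$ extends to one on $Z$.
\end{proof}

\subsection{The construction of $F$}

\begin{lemma}\label{lem:F}
For every cone avoiding $Y\subseteq X$ and every $n$, there are cone avoiding sets $Y^+\subseteq Z\subseteq Y$ and an $n$-sample $F$ of $Z$, with $\max F<\min Y^+$, such that
$$P=\{f(\sigma):\sigma\in[F\cup Y^+]^r,\ \min\sigma\in F\}$$
consists of at most $d_r$ colors, all flexible for $f$.
\end{lemma}

\begin{proof}
Take $Z$ and $E$ from Lemma \ref{lem:E}, and let $T=Z\cap(\max E,\infty)$. Define finite colorings $h_k$ of $[T]^{r-k}$ by
$$h_k(\tau)=\bigl(f(\rho\tau):\rho\in[E]^k\bigr).$$
By the induction hypothesis, some cone avoiding $Y^+\subseteq T$ is $d_{r-k}$-good for $h_k$ for every $k$. For $\rho\in[E]^k$, put
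$$g_k(\rho)=\bigl(f(\rho\tau):\tau\in[Y^+]^{r-k}\bigr).$$
Thus $g_k(\rho)$ and $h_k(\tau)$ are the rows and columns of the matrix
$$M_k=\bigl(f(\rho\tau):\rho\in[E]^k,\ \tau\in[Y^+]^{r-k}\bigr).$$
This matrix has at most $d_{r-k}$ distinct columns, and therefore at most $c^{d_{r-k}}\le m$ distinct rows. After numbering the distinct rows, we may regard $(g_1,\dots,g_r)$ as a system on $E$. Let $F\subseteq E$ be an $n$-sample of $Z$ which solves it.

Every color in $P$ has the form $f(\rho\tau)$ with $\rho\in[F]^k$ and $\tau\in[Y^+]^{r-k}$ for some $k$. The part of $M_k$ with $\rho\in[F]^k$ has at most $d_{k-1}$ distinct rows and at most $d_{r-k}$ distinct columns. Hence
$$|P|\le\sum_{k=1}^r d_{k-1}d_{r-k}=d_r.$$

To see that such a color $f(\rho\tau)$ is flexible, fix $p<r$. If $p<k$, take $p$-neighbors $\rho',\rho''\in[E]^k$ with the same $g_k$-color as $\rho$. Then $\rho'\tau$ and $\rho''\tau$ are $p$-neighbors of color $f(\rho\tau)$. If $p\ge k$, take $(p-k)$-neighbors $\tau',\tau''\in[T]^{r-k}$ with the same $h_k$-color as $\tau$. Then $\rho\tau'$ and $\rho\tau''$ are $p$-neighbors of color $f(\rho\tau)$.
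\end{proof}

\subsection{The construction of $H$}

Let $Y_0=X$. Apply Lemma \ref{lem:F} to $Y_n$ and $n$, and denote the resulting $Z,F,Y^+,P$ by $Z_n,F_n,Y_{n+1},P_n$. The sets $Z_n$ decrease and their minima strictly increase, so $\min Z_n\ge n$. As each $P_n$ is a subset of $c$, there are $P$ and an infinite $I$ with $P_n=P$ for all $n\in I$. By Lemma \ref{lem:fusion}, there is a cone avoiding $H\subseteq\bigcup_{n\in I}F_n$.

If $\sigma\in[H]^r$, then $\min\sigma\in F_n$ for some $n\in I$. Earlier blocks lie below $F_n$ and later blocks lie in $Y_{n+1}$. So $\sigma\subseteq F_n\cup Y_{n+1}$, and $f(\sigma)\in P$. Thus $H$ is $d_r$-good for $f$, and Theorem \ref{thm:good} is proved. \qed

\section{The Free Set Theorem}\label{s:fs}

\begin{theorem}\label{thm:FS}
For every $f:[\omega]^r\to\omega$, each cone avoiding set $X$ has a cone avoiding subset which is free for $f$. In particular, $\FS$ has the strong cone avoidance property.
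\end{theorem}

We first draw the consequence for rainbows, by a variant of the reduction in \cite[Theorem 4.2]{W}.

\begin{corollary}
$\RRT$ has the strong cone avoidance property.
\end{corollary}

\begin{proof}
Suppose that $f:[\omega]^r\to\omega$ takes each value at most $b$ times. List the elements of $\bigcup\{\tau:f(\tau)=f(\sigma)\}$ as $f_j(\sigma)$ for $j<br$, allowing repetitions. By $br$ applications of Theorem \ref{thm:FS}, some cone avoiding $H$ is free for all the $f_j$. If distinct $\sigma,\tau\in[H]^r$ had the same color, an element of $\tau-\sigma$ would be some $f_j(\sigma)\in H-\sigma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
Define a finite coloring $g$ of $[X]^{r+1}$ by
$$g(\tau)=\bigl\{p\le r:f(\tau-\{\tau(p)\})=\tau(p)\bigr\}.$$
If $\tau$ and $\tau'$ are $p$-neighbors, then deleting position $p$ from either leaves the same set, while $\tau(p)\ne\tau'(p)$. So $p$ cannot belong to both $g(\tau)$ and $g(\tau')$. Hence no color other than $\emptyset$ is flexible for $g$.

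By Theorem \ref{thm:good}, there is a cone avoiding $H\subseteq X$ with $g(\tau)=\emptyset$ for all $\tau\in[H]^{r+1}$. If $\sigma\in[H]^r$ and $f(\sigma)\in H-\sigma$, then $g(\sigma\cup\{f(\sigma)\})\ne\emptyset$. So $H$ is free for $f$.
\end{proof}

All parts of Theorem \ref{thm:main} have now been established.

\section{Remarks and Questions}\label{s:rem}

The induction starts at exponent $0$, so the theorems of Dzhafarov and Jockusch and of Seetapun are among its consequences. The former is Theorem \ref{thm:good} for $r=1$, and the latter is contained in Lemma \ref{lem:limit} for $r=2$. By the lower bound of Cholak and Patey \cite{CP}, which we have not used, the number $d_r$ in Theorem \ref{thm:good} cannot be decreased.

Wang \cite{W} noted the resemblance between his proofs for $\ART$ and $\FS$, and asked how the families compare. Theorem \ref{thm:good} accounts for the resemblance: the result on $\ART$ in exponent $r+1$ and the result on $\FS$ in exponent $r$ come from the two clauses in the definition of a good set. It does not show that the first principle implies the second over $\RCA$, which suggests the following.

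\begin{question}
For which $r$ and $d$ does $\RCA+\ART^r_{<\infty,d}$ prove that every finite coloring of $[\omega]^r$ has an infinite $d$-good set?
\end{question}

\end{document}
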